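\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\QED}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{Global invariant manifolds and the long-time asymptotics\\
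of large solutions of the vorticity equation on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Navier-Stokes equation on $\R^2$, written for the vorticity
in scaling variables, has closed, finite-dimensional invariant manifolds which
capture the long-time behavior of all localized solutions to any prescribed
algebraic order. The equation is not truncated, and neither the data nor the
circulation need be small. This is a global version of the invariant manifold
theorem of Gallay and Wayne.
\end{abstract}

\section{Introduction}

The geometric study of the long-time behavior of viscous flows in the plane
goes back to Gallay and Wayne \cite{GW02}. They wrote the vorticity equation in
the variables $\xi=x/\sqrt t$, $\tau=\log t$, and cut off the nonlinearity
outside a small ball of a weighted space $L^2(m)$. For $k\in\N$ and
$m\ge k+2$, they showed that the truncated equation has a finite-dimensional
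invariant manifold, and an invariant foliation along which solutions approach
it like $\e^{-\mu\tau}$ for $\mu<(k+1)/2$ \cite[Theorem~3.5]{GW02}. For the
true equation this gives a local manifold which governs the small solutions.
An analogue for fractional dissipation, again local, is given in \cite{HLZ}.

Much has since been learned about large solutions. All of them converge to an
Oseen vortex $\alpha G$, where $\alpha$ is the total circulation, and the
optimal rates $\e^{-\tau/2}$ and $\e^{-\tau}$ are known \cite{GW05}. The
linearization at $\alpha G$ has been studied in depth for large $|\alpha|$
\cite{Ma,LWZ}, with consequences for nonlinear stability \cite{Ga}. From
\cite{GW05} and the general theory of \cite{CHT} one readily obtains a local
manifold near each vortex, which a large solution approaches after some time.
But this manifold is again a piece of an invariant manifold of a truncated
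equation. Since the problem is parabolic, there is no reason why it should
extend backwards in time. For Burgers' equation, Beck and Wayne \cite{BW}
obtained a global picture from the Cole-Hopf transformation, and they asked for
a way to construct a global foliation in the Navier-Stokes case.

In this paper we remove the cut-off and all smallness assumptions. Fix
$\mu>1/2$ and $m>2\mu+1$. We prove that {\em $L^2(m)$ contains a closed
invariant manifold, of dimension at most $\frac92(\mu+\frac34)^2+2$, such that
every solution differs by $\cO(\e^{-\mu\tau})$ from one that lies on the
manifold for all $\tau\in\R$} (Theorem~\ref{all}). The result is more precise
on any interval of circulations for which the linearization has no eigenvalue
with real part $-\mu$. If $2\mu\notin\N$, this excludes only finitely many
values of $\alpha$. On such an interval we construct a global $C^\infty$
foliation, and a $C^1$ invariant manifold of the smallest possible dimension
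which meets each leaf exactly once (Theorem~\ref{main}). For small
circulations, and data of any size, this manifold is a global graph over the
space of Hermite functions used in \cite{GW02}. We also show that no such
theorem holds if $m<2\mu+1$, and that for $\mu>1$, $2\mu\notin\N$, no manifold
can meet each leaf exactly once for all circulations simultaneously.

Some questions remain. The manifold of Theorem~\ref{all} is smooth away from
the line of Oseen vortices, but we only prove that it is a topological manifold
along that line. We obtain the graph property only for small $|\alpha|$, and we
do not claim that the graph is globally Lipschitz, as it is for the truncated
equation. The endpoint $m=2\mu+1$ is not treated.

The proof has two parts. First we encode the asymptotics of a solution, up to
order $\e^{-\mu\tau}$, in a smooth map $\Pi$ with values in a
finite-dimensional space. This part uses known ideas. The map $\Pi$ is a
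finite-order analogue of the normalization map of Foias and Saut \cite{FS}. It
is built locally by the Lyapunov-Perron method, as in \cite{CHT,Bu}, and
extended along the flow, as in \cite{KR}.

The second part is the construction of an invariant section of $\Pi$, and here
we need solutions that exist for all negative $\tau$. On the torus such
solutions are hard to find \cite{CFKM}. In our setting $\tau=-\infty$
corresponds to $t=0$, so every initial vorticity produces one, and dilating the
initial vorticity merely shifts $\tau$. It is therefore enough to find initial
data whose images under $\Pi$ form a small sphere around the origin. We obtain
them by perturbing a smooth radial vorticity which has the same first few
moments as the Dirac mass $\alpha\delta$. Backward uniqueness for the adjoint
of the linearized equation shows that such perturbations move $\Pi$ in all
directions. The dilations of these data then sweep out the whole manifold.

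Section~\ref{cauchy} collects what we need about the Cauchy problem. The
foliation and the manifolds are constructed in Section~\ref{scaling}. In
Section~\ref{applications} we return to the setting of \cite{GW02}, translate
the results into the original variables, and discuss their optimality.
Appendix~\ref{spectrum} deals with the spectrum of the linearized operator, and
Appendix~\ref{backward} with backward uniqueness.

\medskip\noindent{\bf Notation:} We write $|f|_p$ for the norm in $L^p(\R^2)$,
and $b(x)=(1+|x|^2)^{1/2}$. The space $L^2(m)$ has norm $\|f\|_m=|b^mf|_2$, and
$H^k(m)$ is the corresponding Sobolev space. The Schwartz space is $\cS$. We
always assume $m>1$ and set $X=L^2(m)\subset L^1(\R^2)$. The circulation of
$f\in X$ is $\alpha(f)=\int f$. We denote by $X_\alpha$ the hyperplane of
circulation $\alpha$, and by $X_I$ the union of the $X_\alpha$ for
$\alpha\in I$. ``Smooth'' means $C^\infty$. Results of \cite{GW02,GW05} are
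numbered as in the arXiv versions.

\section{The Cauchy problem in weighted spaces}\label{cauchy}

The vorticity equation reads
\begin{equation}\label{V}
 \partial_t\omega+v^\omega\cdot\nabla\omega=\Delta\omega,\qquad
 v^\omega(x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\omega(y)\dd y .
\end{equation}
For radial vorticities it reduces to the heat equation. By H\"older's
inequality and \cite[Lemma~2.1]{GW02},
\begin{equation}\label{BS}
 |b^mv^fg|_{3/2}\le|v^f|_6\|g\|_m,\quad
 |v^f|_6\le C|f|_{3/2}\le C\|f\|_1,\quad
 |v^f|_\infty\le C(|f|_{3/2}+|f|_3).
\end{equation}
The following facts are known.

\begin{theorem}\label{wp}
Equation \eqref{V} defines a global semiflow $\Psi_t$ on $X$ which conserves the
circulation, and its solutions belong to $L^2(0,T;H^1(m))$ for all $T>0$. Each
map $\Psi_t$ is real-analytic. If the initial data depend smoothly, in $\cS$, on
finitely many parameters, then the solution depends smoothly, in $\cS$, on these
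parameters and on $t\ge0$.
\end{theorem}

The first sentence is \cite[Theorem~3.2]{GW02} together with the energy
inequality in its proof. The rest follows in the usual way from the implicit
function theorem, because by \eqref{BS} the quadratic term in Duhamel's formula
is a bounded bilinear map on $C^0([0,T],X)$. The same estimates apply in every
$H^k(m)$. We also need the next lemma, which is proved in
Appendix~\ref{backward}.

\begin{lemma}\label{bu}
For all $t\ge0$ the map $\Psi_t$ is injective. For every $\omega_0\in X$, the
derivative $D\Psi_t(\omega_0)$ is injective and maps $X_0$ onto a dense subspace
of $X_0$.
\end{lemma}

\section{Scaling variables and global invariant manifolds}\label{scaling}

If $\omega(x,t)=t^{-1}w(x/\sqrt t,\log t)$, then \eqref{V} becomes
\begin{equation}\label{SV}
 \partial_\tau w=\cL w-v^w\cdot\nabla w,\qquad
 \cL=\Delta+\tfrac12\xi\cdot\nabla+1 .
\end{equation}
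Let $\cD_\lambda f=\lambda^2f(\lambda\,\cdot)$, so that
$\Psi_t\cD_\lambda=\cD_\lambda\Psi_{\lambda^2t}$. The semiflow of \eqref{SV} is
$\Phi_\tau=\cD_{\e^{\tau/2}}\Psi_{\e^\tau-1}$. We also define, for all
$\tau\in\R$,
\begin{equation}\label{Theta}
 \Theta_\tau=\cD_{\e^{\tau/2}}\Psi_{\e^\tau}=\Psi_1\cD_{\e^{\tau/2}},
 \qquad\hbox{so that}\qquad \Phi_s\Theta_\tau=\Theta_{\tau+s}\quad(s\ge0).
\end{equation}
Thus $\tau\mapsto\Theta_\tau\omega_0$ is a complete orbit of \eqref{SV} for every
$\omega_0\in X$.

Let $S(\tau)=\e^{\tau\cL}$. The difference $z=w'-w$ of two solutions satisfies
\begin{equation}\label{duh}
 z(\tau)=S(\tau)z(0)-\int_0^\tau\e^{-(\tau-s)/2}\,\nabla\cdot S(\tau-s)
 \bigl(v^wz+v^zw'\bigr)(s)\dd s .
\end{equation}
By \cite[Propositions~A.2 and A.5]{GW02}, $S(\tau)$ decays exponentially on
$X_0$, and
\begin{equation}\label{S1}
 \|\nabla S(\tau)f\|_m\le C(1+\tau^{-2/3})\min\bigl(\|f\|_m,\,|b^mf|_{3/2}\bigr),
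 \qquad\tau>0 .
\end{equation}
Moreover, if all moments of $f$ of order less than $m-1$ vanish, then
\begin{equation}\label{S2}
 \|S(\tau)f\|_m\le C_\mu\,\e^{-\mu\tau}\|f\|_m\qquad\hbox{for all }\mu<(m-1)/2 .
\end{equation}

The Oseen vortices $\alpha G$, where $G=(4\pi)^{-1}\e^{-|\xi|^2/4}$, are
equilibria of \eqref{SV}. We rely on the following result of Gallay and Wayne
\cite[Theorem~1.4, Proposition~1.5, Lemma~2.1]{GW05}.

\begin{theorem}\label{GW}
Let $m>1$. For every $w\in X$, $\Phi_\tau w\to\alpha(w)G$ in $X$ as
$\tau\to+\infty$. If $B\subset X$ is bounded, then $\bigcup_{\tau\ge0}\Phi_\tau B$
is bounded in $X$ and $\Phi_1B$ is bounded in $H^1(m)$.
\end{theorem}

The linearization at $\alpha G$ is $T_\alpha(\tau)=D\Phi_\tau(\alpha G)=\e^{\tau L_\alpha}$,
where
\[
 L_\alpha=\cL-\alpha\Lambda,\qquad \Lambda f=v^G\cdot\nabla f+v^f\cdot\nabla G .
\]
In the space $Y=L^2(\R^2,G^{-1}\dd\xi)$ this operator has compact resolvent. Let
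$Y_0=Y\cap X_0$. We denote by $N(\alpha,\mu)$ the number of eigenvalues of
$L_\alpha$ in $Y_0$ with $\Re\lambda\ge-\mu$, counted with algebraic
multiplicity, and by $E_\alpha$ the associated real spectral subspace. Let
\[
 \cI_\mu=\{\alpha\in\R\mid L_\alpha\hbox{ has no eigenvalue in $Y$ with }\Re\lambda=-\mu\}.
\]
From now on $\mu>1/2$, so that $N(\alpha,\mu)\ge2$. The next result is proved in
Appendix~\ref{spectrum}.

\begin{proposition}\label{spec}
{\bf (a)} For all $\alpha\in\R$, $N(\alpha,\mu)\le\frac92(\mu+\frac34)^2$.\\
{\bf (b)} The set $\cI_\mu$ is open. If $\frac k2<\mu<\frac{k+1}2$ with
$k\in\N$, its complement is finite, $N(0,\mu)=k(k+3)/2$, and
$N(\alpha,\mu)=2+\lfloor\mu\rfloor$ for large $|\alpha|$.\\
{\bf (c)} For all $m>1$ and $\alpha\in\R$, the spectral radius of $T_\alpha(1)$
on $X_0$ is less than $1$.\\
{\bf (d)} Let $m>2\mu+1$ and let $I\subset\cI_\mu$ be an open interval. Then
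$N=N(\alpha,\mu)$ is constant on $I$. The spectral projection $P_\alpha$ onto
$\R G\oplus E_\alpha$ is bounded on $X$ and holomorphic in $\alpha$ near $I$. With
$Q_\alpha=1-P_\alpha$, there exist, locally in $\alpha$, constants $C$ and
$0<\mu_1<\mu<\mu_2$ such that
\begin{equation}\label{dich}
 \|T_\alpha(-n)P_\alpha\|\le C\e^{\mu_1n},\qquad
 \|T_\alpha(n)Q_\alpha\|\le C\e^{-\mu_2n},\qquad n\in\N,
\end{equation}
also for nearby complex $\alpha$. There are isomorphisms
$\iota_\alpha:\R^N\to E_\alpha\subset\cS$, smooth in $\alpha$, such that the
matrix $\ell_\alpha=\iota_\alpha^{-1}L_\alpha\iota_\alpha$ satisfies
$\ell_\alpha p\cdot p\le-\frac12|p|^2$.
\end{proposition}

\begin{lemma}\label{unif}
The convergence in Theorem~\ref{GW} is uniform on bounded sets $B\subset X$.
\end{lemma}

\proof Choose $m'\in(1,m)$ with $m'\ge m-1$. By Proposition~\ref{spec}(c), for
each $\alpha_0$ there is an $n$ such that $\Phi_n$ halves
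$\|w-\alpha(w)G\|_{m'}$ for all $w$ near $\alpha_0G$ in $L^2(m')$. So each vortex
has a neighborhood in $L^2(m')$ on which the convergence is uniform. Since
$\Phi_1B$ is relatively compact in $L^2(m')$, Theorem~\ref{GW} in that space
shows that $z(\tau)=\Phi_\tau w'-\alpha(w')G$ tends to zero in $L^2(m')$,
uniformly for $w'\in B$. Now use \eqref{duh} with $w=\alpha G$. We have
$\|v^Gz\|_m\le C\|z\|_{m'}$ and
$|b^mv^zw'|_{3/2}\le C\|z\|_{m'}\|w'\|_m$. Hence \eqref{S1} gives uniform
convergence in $X$. \QED

We write $w\sim w'$ if $\|\Phi_\tau w-\Phi_\tau w'\|_m=\cO(\e^{-\mu\tau})$ as
$\tau\to+\infty$, and we call the equivalence class $M_w$ of $w$ its {\em leaf}.
Equivalent points have the same circulation, and $w\sim w'$ if and only if
$\Phi_\tau w\sim\Phi_\tau w'$. Our first task is to find coordinates on the set
of leaves.

\begin{proposition}\label{fol}
Let $m$, $I$, $N$ be as in Proposition~\ref{spec}(d). There exist complete
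vector fields $V_\alpha$ on $\R^N$, with flows $\varphi^\alpha_\tau$, and a
smooth map $\Pi:X_I\to\R^N$, with the following properties.\\
{\bf (a)} $V_\alpha(p)$ is smooth in $(\alpha,p)$,
$V_\alpha(p)=\ell_\alpha p+\cO(|p|^2)$, and $V_\alpha(p)\cdot p\le-\frac14|p|^2$.\\
{\bf (b)} On $X_\alpha$ we have $\Pi\circ\Phi_\tau=\varphi_\tau^\alpha\circ\Pi$.
Moreover $\Pi(\alpha G)=0$, and $D\Pi(\alpha G)=\iota_\alpha^{-1}P_\alpha$ on
$X_0$. For every $w\in X_I$, $D\Pi(w)$ maps $X_0$ onto $\R^N$.\\
{\bf (c)} If $w,w'\in X_\alpha$, then $w\sim w'$ if and only if $\Pi(w)=\Pi(w')$.\\
{\bf (d)} If $J\subset I$ is compact and $B\subset X_J$ is bounded, then $\Pi(B)$
is bounded, and $\|\Phi_\tau w-\Phi_\tau w'\|_m\le C_B\e^{-\mu\tau}$ for all
$\tau\ge0$ and all equivalent $w,w'\in B$.
\end{proposition}

\proof We first work near the line of vortices. All smallness conditions are
locally uniform in $\alpha\in I$. For $f\in X_0$ write
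\[
 \Phi_1(\alpha G+f)-\alpha G=Af+R(f),\qquad A=T_\alpha(1),\quad R(0)=0,\quad DR(0)=0 .
\]
If $f$ is small, its orbit $(f_n)_{n\ge0}$ under this map is small in
$\ell^\infty(X_0)$ and depends smoothly on $(\alpha,f)$, by
Proposition~\ref{spec}(c) and the implicit function theorem. Let $Z$ be the space
of sequences in $X_0$ with $\|z\|_Z=\sup_n\e^{\mu n}\|z_n\|_m<\infty$. By
\eqref{dich}, if $z\in Z$, then $(f_n+z_n)$ is an orbit if and only if
\begin{equation}\label{LP}
 z_n=A^nQ_\alpha z_0+\sum_{j<n}A^{n-1-j}Q_\alpha r_j
 -\sum_{j\ge n}A^{n-1-j}P_\alpha r_j,\qquad
 r_j=\int_0^1DR(f_j+\theta z_j)z_j\dd\theta .
\end{equation}
The sums define bounded operators on $Z$ which are analytic in $\alpha$. The map
$(\alpha,f,z)\mapsto r\in Z$ is smooth, and $\|r\|_Z\le\eta\|z\|_Z$ with $\eta$
small when both orbits are small.

We prescribe $Q_\alpha z_0=-Q_\alpha f$. By the implicit function theorem,
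\eqref{LP} has a small solution $z$, which is smooth in $(\alpha,f)$. Since
$f+z_0\in E_\alpha$, we can set $\pi(\alpha G+f)=\iota_\alpha^{-1}(f+z_0)$. Then
$\pi$ is smooth, $\pi(\alpha G)=0$, $D\pi(\alpha G)=\iota_\alpha^{-1}P_\alpha$ on
$X_0$, and
\[
 w\sim\alpha G+\iota_\alpha\pi(w)
\]
with locally uniform constants. On the other hand, if two points of
$\alpha G+E_\alpha$ near $\alpha G$ are equivalent, the difference of their
orbits solves \eqref{LP} with $Q_\alpha z_0=0$. Then
$\|z\|_Z\le C\eta\|z\|_Z$, so $z=0$. Hence, for $w,w'\in X_\alpha$ near
$\alpha G$, we have $w\sim w'$ if and only if $\pi(w)=\pi(w')$.

For small $p$ and $\tau\ge0$, let
$\varphi_\tau^\alpha(p)=\pi(\Phi_\tau(\alpha G+\iota_\alpha p))$. This is smooth in
$(\tau,\alpha,p)$ by Theorem~\ref{wp}. As $\Phi_\tau$ preserves equivalence, we
have $\pi\circ\Phi_\tau=\varphi^\alpha_\tau\circ\pi$ near $\alpha G$ in
$X_\alpha$. In particular $\varphi^\alpha_\tau$ is a local semiflow. It is
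generated by a smooth vector field $V_\alpha(p)=\ell_\alpha p+\cO(|p|^2)$. We
cut off $V_\alpha(p)-\ell_\alpha p$ outside a small ball, whose radius depends
smoothly on $\alpha$. This gives a complete vector field satisfying (a), and
the relation $\pi\circ\Phi_\tau=\varphi^\alpha_\tau\circ\pi$ persists in a smaller
neighborhood of the line. (This modification is only a choice of coordinates.
The semiflow $\Phi_\tau$ is unchanged.)

For any $w\in X_I$ we now define
\[
 \Pi(w)=\varphi^{\alpha}_{-\tau}\bigl(\pi(\Phi_\tau w)\bigr),\qquad
 \alpha=\alpha(w),\quad\tau\hbox{ large}.
\]
The right-hand side does not depend on $\tau$, and by Lemma~\ref{unif} one $\tau$
serves for all $w$ in a set $B$ as in (d). All assertions follow from those for
$\pi$. For the last one in (b), note that $D\pi(\Phi_\tau w)$ maps $X_0$ onto
$\R^N$, and that $D\Phi_\tau(w)X_0$ is dense in $X_0$ by Lemma~\ref{bu}. \QED

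We can now state the global form of the invariant manifold theorem.

\begin{theorem}\label{main}
Fix $\mu>\frac12$, $m>2\mu+1$, and an open interval $I\subset\cI_\mu$. Let
$N=N(\alpha,\mu)$ for $\alpha\in I$. There is a $C^1$ embedding
$\sigma:I\times\R^N\to X_I$, smooth for $p\ne0$, with
$\sigma(\alpha,p)\in X_\alpha$ and $\sigma(\alpha,0)=\alpha G$. Its image $W$ is
closed in $X_I$, is tangent to $\R G\oplus E_\alpha$ at $\alpha G$, and has the
following properties.\\
{\bf 1.} {\rm (Invariance)} For all $\tau\ge0$,
$\Phi_\tau\sigma(\alpha,p)=\sigma(\alpha,\varphi_\tau^\alpha p)$. In particular
$\Phi_\tau W=W$, and $\Phi_\tau$ extends to a flow on $W$.\\
{\bf 2.} {\rm (Invariant Foliation)} The leaves $M_w$, $w\in X_I$, are the fibers
of a smooth submersion of $X_I$ onto $I\times\R^N$. They are closed smooth
submanifolds of codimension $N+1$, and $\Phi_\tau M_w\subset M_{\Phi_\tau w}$.\\
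{\bf 3.} {\rm (Completeness)} For every $w\in X_I$, the leaf $M_w$ meets $W$ at
exactly one point $w_*$, which is a $C^1$ function of $w$. If $J\subset I$ is
compact, then
\begin{equation}\label{track}
 \|\Phi_\tau w-\Phi_\tau w_*\|_m\le C\e^{-\mu\tau},\qquad\tau\ge0,
\end{equation}
with $C$ uniform for $w$ in bounded subsets of $X_J$.
\end{theorem}

\begin{remark}\label{every}\rm
The theorem applies near every circulation. Indeed, given $\alpha$, all $\mu'$
slightly larger than $\mu$ satisfy $m>2\mu'+1$, $\alpha\in\cI_{\mu'}$ and
$N(\alpha,\mu')=N(\alpha,\mu)$. The leaves are intrinsic, whereas $W$ depends on
choices made in the proof.
\end{remark}

Let us call {\em core} of circulation $\alpha$ a radial function
$\rho\in C_c^\infty(\R^2)$ with the same moments of order at most $m$ as
$\alpha\delta$. Cores exist, because the functions $|x|^{2j}$ are linearly
independent.

\begin{lemma}\label{core}
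If $\rho$ is a core of circulation $\alpha\in I$, then $\Pi(\Psi_1\rho)=0$, and
$D(\Pi\circ\Psi_1)(\rho)$ maps every dense subspace of $X_0$ onto $\R^N$.
\end{lemma}

\proof Since $\rho$ is radial and $G=\e^\Delta\delta$, we have
$\Phi_\tau\Psi_1\rho-\alpha G=S(\tau)\e^\Delta(\rho-\alpha\delta)$. The moments of
$\e^\Delta(\rho-\alpha\delta)$ of order at most $m$ vanish, so
$\Psi_1\rho\sim\alpha G$ by \eqref{S2}. By Lemma~\ref{bu} and
Proposition~\ref{fol}(b), the image of a dense subspace of $X_0$ is a dense
subspace of $\R^N$, hence all of $\R^N$. \QED

\noindent{\bf Proof of Theorem~\ref{main}.} We use the notation
\[
 \hat\Pi(w)=(\alpha(w),\Pi(w)),\qquad
 \hat\varphi_\tau(\alpha,p)=(\alpha,\varphi_\tau^\alpha p),\qquad
 \hat\iota_\alpha(a,p)=aG+\iota_\alpha p .
\]
By Proposition~\ref{fol}, $\hat\Pi$ is a submersion whose fibers are the leaves,
and $D\hat\Pi(\alpha G)=\hat\iota_\alpha^{-1}P_\alpha$ on $X$.

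\smallskip\noindent{\it Step 1: a sphere of initial data.} Fix a core $\rho$ of
circulation $1$. By Lemma~\ref{core}, $D(\Pi\circ\Psi_1)(\alpha\rho)$ has a right
inverse $F_\alpha:\R^N\to C_c^\infty\cap X_0$. Locally in $\alpha$ it can be
chosen smooth, with values in a fixed finite-dimensional space, and a partition
of unity gives a smooth choice on $I$. We apply the inverse function theorem to
$c\mapsto\Pi(\Psi_1(\alpha\rho+F_\alpha c))$. This yields a smooth function
$\epsilon(\alpha)>0$ and a smooth family of data such that
\begin{equation}\label{data}
 \omega^{\alpha,p}=\alpha\rho+F_\alpha\bigl(p+\cO(|p|^2)\bigr),\qquad
 \Pi(\Psi_1\omega^{\alpha,p})=p,\qquad|p|\le\epsilon(\alpha).
\end{equation}

\noindent{\it Step 2: the section.} By Proposition~\ref{fol}(a), each nonzero
orbit of $\varphi^\alpha_\tau$ crosses the sphere $|p|=\epsilon(\alpha)$ exactly
once, and transversally. We can thus define
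\begin{equation}\label{sigma}
 \sigma(\alpha,\varphi^\alpha_\tau p)=\Theta_\tau\omega^{\alpha,p}\quad
 \hbox{for }|p|=\epsilon(\alpha),\ \tau\in\R,\qquad\sigma(\alpha,0)=\alpha G .
\end{equation}
This map is smooth for $p\neq0$ by Theorem~\ref{wp}, and continuous by
Lemma~\ref{unif}. From \eqref{Theta} we get
$\Phi_\tau\circ\sigma=\sigma\circ\hat\varphi_\tau$. Since $\Theta_0=\Psi_1$,
\eqref{data} gives $\Pi(\Theta_\tau\omega^{\alpha,p})=\varphi^\alpha_\tau p$ for
$\tau\ge0$. The same holds for $\tau<0$, as one sees by applying the invertible
map $\varphi^\alpha_{-\tau}$ to both sides. Thus $\hat\Pi\circ\sigma$ is the
identity.

It follows that $\sigma$ is a homeomorphism onto
$W=\{w\in X_I\mid\sigma(\hat\Pi(w))=w\}$, which is closed in $X_I$, and that
$M_w\cap W$ is the single point $w_*=\sigma(\hat\Pi(w))$. Estimate \eqref{track}
follows from Proposition~\ref{fol}(d), because $w_*$ stays in a compact set.

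\smallskip\noindent{\it Step 3: regularity along the line.} It remains to show
that $D\sigma(\alpha,p)\to\hat\iota_\alpha$ as $p\to0$, uniformly for $\alpha$ in
a compact $J\subset I$. Then $\sigma$ is $C^1$, and it is an embedding because it
has a smooth left inverse.

By \eqref{dich} there is an integer $\tau_0$ such that, for $\alpha\in J$,
\[
 \|T_\alpha(\tau_0)Q_\alpha\|\;\|D\hat\varphi_{\tau_0}(\alpha,0)^{-1}\|\le\tfrac12 .
\]
Let $q$ range over the compact set of points $\hat\varphi_\tau(\alpha,p)$ with
$\alpha\in J$, $|p|=\epsilon(\alpha)$ and $0\le\tau\le\tau_0$. Set
$q_n=\hat\varphi_{n\tau_0}(q)$, $w_n=\sigma(q_n)$ and $U_n=D\sigma(q_n)$.
Differentiating the two identities of Step~2, we find
\[
 D\hat\Pi(w_n)\,U_n=1,\qquad
 U_{n+1}=D\Phi_{\tau_0}(w_n)\,U_n\,D\hat\varphi_{\tau_0}(q_n)^{-1}.
\]
We have $w_n\to\alpha G$ and $q_n\to(\alpha,0)$ uniformly in $q$. Let
$s_n=\|Q_\alpha U_n\|$, and denote by $o(1)$ quantities that tend to zero
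uniformly in $q$. The first relation gives
$\|P_\alpha U_n-\hat\iota_\alpha\|\le o(1)\|U_n\|$, so $\|U_n\|\le C(1+s_n)$ for
large $n$. The second then gives
\[
 s_{n+1}\le\tfrac12s_n+o(1)(1+s_n).
\]
Since each $s_n$ is bounded in $q$, we conclude that $s_n\to0$ and
$U_n\to\hat\iota_\alpha$ uniformly. \QED

By Proposition~\ref{spec}(b), the dimension of $W$ changes with the circulation.
If we give up the uniqueness of $w_*$, one manifold nevertheless suffices for
the whole phase space.

\begin{theorem}\label{all}
Fix $\mu>\frac12$ and $m>2\mu+1$, and let
$d=1+\max_\alpha N(\alpha,\mu)\le1+\frac92(\mu+\frac34)^2$. There is a
homeomorphism $\Gamma$ of $\R\times\R^d$ onto a closed subset $\cW$ of $X$, which
is a smooth embedding on $\{y\ne0\}$, such that
\[
 \Gamma(\alpha,0)=\alpha G,\qquad
 \Phi_\tau\Gamma(\alpha,y)=\Gamma(\alpha,\e^{-\tau}y)\quad(\tau\ge0).
\]
For every $w\in X$ there is a $w_*\in\cW$ satisfying \eqref{track}, with $C$
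uniform for $w$ in bounded subsets of $X$.
\end{theorem}

\proof By Remark~\ref{every}, $\R$ has a locally finite cover by compact
intervals $J_i$, each contained in an open interval $I_i\subset\cI_{\mu^i}$,
where $\mu<\mu^i<(m-1)/2$ and $N_i=N(\alpha,\mu^i)<d$. Let
$\Pi_i:X_{I_i}\to\R^{N_i}$ be given by Proposition~\ref{fol} with rate $\mu^i$.

\smallskip\noindent{\it Step 1: the initial data.} Fix an integer $\kappa>m$ and
let $\mathfrak m(f)=\int|x|^{2\kappa}f\dd x$. Choose cores $\rho$ and $\chi$, of
circulations $1$ and $0$, with $\mathfrak m(\rho)=0$ and $\mathfrak m(\chi)=1$. Then
$\rho_\alpha=\alpha\rho+\chi$ is a core of circulation $\alpha$. The Fr\'echet
space $\cT=\{\phi\in\cS\cap X_0\mid\mathfrak m(\phi)=0\}$ is dense in $X_0$,
because $\mathfrak m$ is unbounded for the norm of $X$. By Lemma~\ref{core},
$H^i_\alpha=D(\Pi_i\circ\Psi_1)(\rho_\alpha)$ maps $\cT$ onto $\R^{N_i}$.

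We claim that there are linearly independent $\phi_1,\dots,\phi_d\in\cT$ such
that the vectors $H_\alpha^i\phi_j$ span $\R^{N_i}$ for all $i$ and all
$\alpha\in J_i$. For fixed $i$, the $d$-tuples with this property form an open
subset of $\cT^d$. To see that it is dense, choose a finite-dimensional
$\cT'\subset\cT$ on which $H^i_\alpha$ is onto for all $\alpha$ near $J_i$. Given
$(\phi_j)$, consider the map
\[
 (\alpha,\eta,\psi)\mapsto\bigl(\eta\cdot H^i_\alpha(\phi_j+\psi_j)\bigr)_{1\le j\le d}\in\R^d,
 \qquad\eta\in S^{N_i-1},\quad\psi\in(\cT')^d .
\]
It is a submersion, so its zero set has dimension $N_i-d+\dim(\cT')^d$. As
$N_i<d$, the projection of this set to $(\cT')^d$ has measure zero. Hence
$(\phi_j+\psi_j)$ has the required property for almost every $\psi$. Linear
independence is also open and dense, and the claim follows from Baire's
theorem.

We can now choose a smooth function $\epsilon(\alpha)>0$ such that, with
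\[
 \omega^{\alpha,c}=\rho_\alpha+\epsilon(\alpha)\sum_{j=1}^dc_j\phi_j,
\]
the map $\cA^i_\alpha(c)=\Pi_i(\Psi_1\omega^{\alpha,c})$ is a submersion on the
closed unit ball of $\R^d$ whenever $\alpha\in J_i$. Define
\[
 \Gamma(\alpha,\e^{-\tau}c)=\Theta_\tau\omega^{\alpha,c}\quad
 \hbox{for }|c|=1,\ \tau\in\R,\qquad\Gamma(\alpha,0)=\alpha G .
\]
As before, $\Gamma$ is continuous, smooth for $y\ne0$, and
$\Phi_\tau\Gamma(\alpha,y)=\Gamma(\alpha,\e^{-\tau}y)$.

\smallskip\noindent{\it Step 2: $\Gamma$ is a closed embedding.} The function
$\cD_{\e^{\tau/2}}\omega^{\alpha,c}$ has circulation $\alpha$, and $\mathfrak m$
takes the value $\e^{-\kappa\tau}$ on it. Since the $\phi_j$ are independent,
$(\alpha,\tau,c)\mapsto\cD_{\e^{\tau/2}}\omega^{\alpha,c}$ is an injective
immersion. By \eqref{Theta} and Lemma~\ref{bu}, so is $\Gamma$ on $\{y\ne0\}$.

If $\Psi_1\omega_1=\alpha G$ with $\omega_1\in X$, then Lemma~\ref{bu} gives
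$\Psi_t\omega_1=\alpha\e^{t\Delta}\delta$ for $0<t\le1$, which forces $\alpha=0$
and $\omega_1=0$. So $\Gamma(\alpha,y)\neq\alpha G$ for $y\ne0$, and $\Gamma$ is
injective. Finally, $|\alpha|\le C\|\Gamma(\alpha,y)\|_m$ and
\[
 \|\Theta_\tau\omega^{\alpha,c}\|_m\ge\e^{(1-m)\tau/2}\,
 \bigl|\,|x|^m\Psi_{\e^\tau}\omega^{\alpha,c}\bigr|_2\to\infty
 \qquad\hbox{as }\tau\to-\infty,
\]
uniformly for bounded $\alpha$ and $|c|=1$. Hence $\Gamma$ is proper, and
therefore a homeomorphism onto a closed set.

\smallskip\noindent{\it Step 3: completeness.} Let $w\in X_\alpha$ with
$\alpha\in J_i$, and let $p=\Pi_i(w)$. If $p=0$ we take $w_*=\alpha G$. Otherwise,
let $K$ be the image of the closed unit ball under $\cA^i_\alpha$. This compact
set contains a ball centered at $0$, whose radius is independent of
$\alpha\in J_i$. The orbit $\varphi^\alpha_sp$ goes from infinity to $0$, so
$\varphi_s^\alpha p\in\partial K$ for some $s\in\R$. A submersion is an open map,
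hence $\varphi_s^\alpha p=\cA^i_\alpha(c)$ with $|c|=1$. Then
$w_*=\Theta_{-s}\omega^{\alpha,c}\in\cW$ satisfies $\Pi_i(w_*)=p$.

If $w$ stays in a bounded set, only finitely many $i$ occur and $p$ is bounded.
So $s$ is bounded from above, and $w_*$ is bounded. Estimate \eqref{track} now
follows from Proposition~\ref{fol}(d). \QED

\section{Consequences for the long-time asymptotics}\label{applications}

We first compare Theorem~\ref{main} with the manifolds of \cite{GW02}. We then
state the result in the original variables, and finally examine which of its
features can be improved.

\subsection{Global Graphs for Small Circulation}

Let $k\ge1$, $\frac k2<\mu<\frac{k+1}2$ and $m>2\mu+1$. For a suitable $\mu$, this
covers every $m>k+1$. Then $0\in\cI_\mu$, and $P_0$ is the projection onto the
space $E_c$ spanned by the derivatives of $G$ of order at most $k$. Let
$E_s=Q_0X$.

\begin{proposition}\label{graph}
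There is an $\alpha_0>0$ such that, for $I=(-\alpha_0,\alpha_0)$, the manifold of
Theorem~\ref{main} can be chosen of the form
\[
 W=\{w_c+g(w_c)\mid w_c\in E_c\cap X_I\},
\]
where $g:E_c\cap X_I\to E_s$ is $C^1$, $g(0)=0$ and $Dg(0)=0$.
\end{proposition}

\proof We take $\epsilon$ constant in \eqref{sigma}, and write $p=\epsilon\hat p$
with $|\hat p|=1$. A proper local diffeomorphism of $\R^N$ is a diffeomorphism.
It thus suffices to show that
$\zeta_\alpha=\iota_0^{-1}P_0(\sigma(\alpha,\cdot)-\alpha G)$ is a proper local
diffeomorphism for each $\alpha\in I$. We choose a time $\tau_1$, then $\epsilon$,
and then $\alpha_0$.

Consider the cones $C_\theta=\{z\mid\|Q_0z\|_m\le\theta\|P_0z\|_m\}$. By
\eqref{dich} there is a $\tau_0$ such that $S(\tau_0)C_1\subset C_{1/2}$, and hence
$D\Phi_{\tau_0}(w)C_1\subset C_1$ for all small $w$. Let $h=\e^\Delta F_0$, so that
$P_0h=\iota_0$. As $\epsilon\to0$, the tangent space to $W\cap X_0$ at
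$\Theta_\tau\omega^{0,\epsilon\hat p}$ converges to $S(\tau)\mathcal E_{\hat p}$,
uniformly in $\hat p$ and locally uniformly in $\tau\ge0$. Here
$\mathcal E_{\hat p}$ is spanned by $\cL h\hat p$ and the vectors $hp'$ with
$p'\perp\hat p$. Since $\ell_0\hat p\cdot\hat p<0$, the projection $P_0$ is
injective on $\mathcal E_{\hat p}$. So there is a $\tau_1>0$ such that
$S(\tau)\mathcal E_{\hat p}\subset C_{1/2}$ for all $\tau\ge\tau_1$ and all $\hat p$.

If $\epsilon$ and then $\alpha_0$ are small, the orbits
$\Theta_\tau\omega^{\alpha,p}$ stay small for $\tau\ge0$, and the tangent spaces to
$W\cap X_\alpha$ along them lie in $C_1$ for $\tau_1\le\tau\le\tau_1+\tau_0$. They
therefore lie in $C_1$ for all $\tau\ge\tau_1$, and by continuity at $\alpha G$ as
well. At all these points $\zeta_\alpha$ is a local diffeomorphism.

For $\tau\le\tau_1$, set $t=\e^\tau$ and
\[
 M(t,\alpha,p)=\e^{-\tau\ell_0}\iota_0^{-1}P_0\bigl(\Theta_\tau\omega^{\alpha,p}-\alpha G\bigr).
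\]
The projection $P_0$ is given by pairing with the Hermite polynomials $H_\beta$,
$|\beta|\le k$, which satisfy
$(\Delta-\frac12\xi\cdot\nabla)H_\beta=-\frac{|\beta|}2H_\beta$
\cite[Appendix~A]{GW02}. The components of $M$ are thus fixed linear
combinations of the integrals
\[
 \int_{\R^2}t^{|\beta|/2}H_\beta(x/\sqrt t)\,(\Psi_t\omega^{\alpha,p})(x)\dd x,
 \qquad1\le|\beta|\le k .
\]
The weights are polynomials in $(x,t)$ which solve the backward heat equation
and vanish at $(0,0)$. Hence $M$ is smooth up to $t=0$, and these integrals are
conserved by the heat equation. It follows that $M(t,\alpha,0)=0$, because
$\alpha\rho$ is a core, and that $\partial_pM(t,0,0)=\partial_pM(1,0,0)=1$. For
$0\le t\le\e^{\tau_1}$ we obtain
\[
 |M-p|+|t\partial_tM|+|p|\,|\partial_pM-1|\le C(|\alpha|+|p|)\,|p| .
\]
In the coordinates $(\tau,\hat p)$ we have $\zeta_\alpha=\e^{\tau\ell_0}M$. Its
derivatives in $\tau$ and in a unit direction $p'\perp\hat p$ are
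\[
 \epsilon\,\e^{\tau\ell_0}\bigl(\ell_0\hat p+\cO(\epsilon+\alpha_0)\bigr)
 \qquad\hbox{and}\qquad
 \epsilon\,\e^{\tau\ell_0}\bigl(p'+\cO(\epsilon+\alpha_0)\bigr).
\]
They span $\R^N$ if $\epsilon$ and $\alpha_0$ are small. Finally
$|\zeta_\alpha|\ge\frac\epsilon2\e^{|\tau|/2}$ for $\tau\le0$, so $\zeta_\alpha$ is
proper. \QED

Only the circulation is small in this statement. In particular, it applies to
all flows of finite energy with vorticity in $L^2(m)$, since these have
$\alpha=0$.

\subsection{Asymptotics in the Original Variables}

The solutions on $W$ have very special initial data. As a consequence, an
arbitrarily strong flow cannot be distinguished, at any given algebraic order,
from a flow whose initial $L^1$ norm is almost the smallest one compatible with
its circulation.

\begin{corollary}
Fix $\mu>\frac12$, $m>2\mu+1$, $\alpha\in\R$ and $\eta>0$. There is a family
$\mathcal F\subset C_c^\infty(\R^2)$, consisting of one radial function and the
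dilations of a sphere of dimension $N(\alpha,\mu)-1$, with the following
properties. Every $\omega_*\in\mathcal F$ satisfies $|\omega_*|_1\le|\alpha|+\eta$.
For every $\omega_0\in X_\alpha$ there is an $\omega_*\in\mathcal F$ such that, for
$t\ge1$, $1\le r\le2$ and $2<q<\infty$,
\[
 |\Psi_t\omega_0-\Psi_t\omega_*|_r\le Ct^{-1+\frac1r-\mu},\qquad
 |v^{\Psi_t\omega_0}-v^{\Psi_t\omega_*}|_q\le C_qt^{-\frac12+\frac1q-\mu}.
\]
\end{corollary}

\proof By Remark~\ref{every} we may assume $\alpha\in\cI_\mu$. The core $\rho$ can
be chosen with $|\rho|_1$ arbitrarily close to $1$: take a very concentrated
nonnegative radial function of integral $1$, and correct its small higher
moments using fixed test functions. Let $\mathcal F$ consist of $\alpha\rho$ and the
functions $\cD_\lambda\omega^{\alpha,p}$ with $\lambda>0$ and $|p|=\epsilon$, where
$\epsilon$ is small. Dilations preserve the $L^1$ norm, so the first property
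holds. By \eqref{Theta}, \eqref{sigma} and Lemma~\ref{core}, $\Psi_1\mathcal F$ meets
the leaf of $\Psi_1\omega_0$. It remains to undo the scaling, using
$X\subset L^r(\R^2)$ and the Hardy-Littlewood-Sobolev inequality. \QED

\subsection{Optimal Dimensions and Weights}

Let us say that a set $M\subset X$ {\em captures} a set $A\subset X$ if every
point of $A$ is equivalent to a point of $M$.

\begin{proposition}
{\bf (a)} In the setting of Theorem~\ref{main}, any set that captures $X_I$ has
Hausdorff dimension at least $N+1$.\\
{\bf (b)} If $\mu>1$, $2\mu\notin\N$ and $m>2\mu+1$, no finite-dimensional
topological submanifold of $X$ meets every leaf exactly once.\\
{\bf (c)} If $1<m<2\mu+1$ and $\alpha\in\R$, no $\sigma$-compact set captures
$X_\alpha$. In particular no finite-dimensional submanifold does.
\end{proposition}

\proof {\bf (a)} The locally Lipschitz map $\hat\Pi$ sends the part of the set
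that lies in $X_I$ onto $I\times\R^N$.

\smallskip\noindent{\bf (b)} Let $M$ be such a manifold, of dimension $n$, and
let $I\subset\cI_\mu$ be an open interval. Then $\hat\Pi$ is a continuous
bijection from $M\cap X_I$ onto $I\times\R^N$. By Baire's theorem, it maps some
compact subset homeomorphically onto a set with nonempty interior. Invariance
of domain thus gives $n=N+1$. But by Proposition~\ref{spec}(b), $N$ takes
different values for small and for large $|\alpha|$.

\smallskip\noindent{\bf (c)} Suppose that an increasing union of compact sets
$K_n$ captures $X_\alpha$. The closed sets
\[
 Z_n=\{w\in X_\alpha\mid\mathrm{dist}(\Phi_\tau w,\Phi_\tau K_n)\le n\e^{-\mu\tau}
 \hbox{ for all }\tau\ge0\}
\]
cover $X_\alpha$. So one of them contains a ball of $X_\alpha$, with center $w$
and radius $2\eta$, say. Take $\phi\in C_c^\infty(\R^2\setminus\{0\})$ with zero
integral and $|\,|x|^m\phi|_2=\eta$, and let $\phi_R=R^{-m-1}\phi(\cdot/R)$. As
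$R\to\infty$ we have $\|\phi_R\|_m\to\eta$, $\|\Delta\phi_R\|_m\to0$, and
$\|\phi_R\|_{m'}\to0$ for $1<m'<m$. Since
$S(\tau)=\cD_{\e^{\tau/2}}\e^{(\e^\tau-1)\Delta}$, it follows that
$\|S(\tau)\phi_R\|_m\to\eta\,\e^{(1-m)\tau/2}$ for fixed $\tau$.

The difference $z_R(s)=\Phi_s(w+\phi_R)-\Phi_sw$ is bounded in $X$ and tends to
zero in $L^2(m')$, hence weakly in $X$. In \eqref{duh}, the term
$|b^mv^{z_R}w'|_{3/2}$ tends to zero by \eqref{BS}. So does
$|b^mv^wz_R|_{3/2}$, because $v^w$ has small $L^6$ norm outside a large ball and
$z_R\to0$ in $L^2$ inside that ball. By \eqref{S1} and dominated convergence,
$z_R(\tau)-S(\tau)\phi_R\to0$ in $X$. As $X$ is a Hilbert space and
$\Phi_\tau K_n$ is compact,
\[
 n\e^{-\mu\tau}\ge\liminf_{R\to\infty}\mathrm{dist}\bigl(\Phi_\tau w+z_R(\tau),\Phi_\tau K_n\bigr)
 \ge\eta\,\e^{(1-m)\tau/2}.
\]
This is false for large $\tau$. \QED

\appendix
\section{Spectrum of the linearization at Oseen's vortex}\label{spectrum}

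We use the following published facts, which are surveyed in \cite[Section~2]{Ga}
and \cite{GM}.

\smallskip\noindent{\bf (1)} In $Y$, the operator $\cL$ is self-adjoint with
compact resolvent. Its eigenvalues are $-k/2$, $k\in\N$, with multiplicity $k+1$.
The operator $\Lambda$ is skew-symmetric and relatively compact with respect to
$\cL$. Both operators vanish on $G$ and preserve $Y_0$ \cite{GW05}. In particular,
$T_\alpha(1)$ is compact in $Y$, and
$\langle L_\alpha f,f\rangle_Y\le-\frac12\|f\|_Y^2$ on $Y_0$.

\smallskip\noindent{\bf (2)} The kernel of $\Lambda$ is spanned by the radial
functions and by $\partial_1G$, $\partial_2G$ \cite{Ma}. This kernel and its
orthogonal complement $Y_\perp$ are invariant. The spectrum of $L_\alpha$ in
$Y_\perp$ lies in the half-plane $\Re\lambda\le-c(1+|\alpha|)^{1/2}$, for some
$c>0$ \cite{LWZ}.

\medskip\noindent{\bf Proof of Proposition~\ref{spec}.}
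{\bf (a)} Let $f_1,\dots,f_N$ be an orthonormal basis of $E_\alpha$, and let
$\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $-\cL$ in $Y_0$. By the
skew-symmetry of $\Lambda$ and Ky Fan's inequality,
\[
 \mu N\ge-\mathrm{tr}\,(L_\alpha|_{E_\alpha})
 =-\sum_{j=1}^N\langle\cL f_j,f_j\rangle_Y\ge\sum_{j=1}^N\nu_j .
\]
There are $k(k+3)/2$ eigenvalues $\nu_j\le k/2$, so
$j\le\nu_j(2\nu_j+3)\le2(\nu_j+\frac34)^2$. Therefore
\[
 \bigl(\mu+\tfrac34\bigr)N\ge\sum_{j=1}^N\sqrt{j/2}\ge\tfrac{\sqrt2}3N^{3/2},
\]
which is the stated bound.

\smallskip\noindent{\bf (b)} The operator $T_\alpha(1)$ is an entire function of
$\alpha$, both in $Y$ and in $X$. Since it is compact in $Y$, the set $\cI_\mu$ is
open. On $Y_0\cap\ker\Lambda$, the spectrum consists of the double eigenvalue
$-\frac12$ and the simple eigenvalues $-1,-2,\dots$. The values of $N$ then follow
from {\bf (1)} and {\bf (2)}.

Let $\Sigma$ be the set of $\alpha\in\R$ for which $L_\alpha$ has eigenvalues
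$\lambda,\lambda'$ in $Y_\perp$, possibly equal, with $\lambda+\lambda'=-2\mu$.
Taking $\lambda'=\bar\lambda$, we see that $\Sigma$ contains the complement of
$\cI_\mu$ when $2\mu\notin\N$. By {\bf (2)}, $\Sigma$ is bounded. Near any
$\alpha_0$, choose $\nu>2\mu$ with $\alpha_0\in\cI_\nu$. The eigenvalues in
$Y_\perp$ with $\Re\lambda>-\nu$ are those of an analytic matrix $K(\alpha)$, and
$\Sigma$ is locally the zero set of the analytic function
$\det(K\otimes1+1\otimes K+2\mu)$. The interior of $\Sigma$ is therefore closed,
hence empty. So $\Sigma$ is closed, discrete and bounded, that is, finite.

\smallskip\noindent{\bf (c), (d)} We recall the argument of \cite{GW05} for the
essential spectrum. With $f(s)=T_\alpha(s)f$,
\[
 T_\alpha(1)f-S(1)f=-\alpha\int_0^1\e^{-(1-s)/2}\,\nabla\cdot S(1-s)
 \bigl(v^Gf(s)+v^{f(s)}G\bigr)\dd s .
\]
The map $f\mapsto v^Gf+v^fG$ is bounded from $L^2(m)$ to $L^2(m+1)$. So the
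integral over $[0,1-\eta]$ maps $X$ boundedly into $H^1(m+1)$, which embeds
compactly in $X$. The remaining part tends to zero in norm with $\eta$, by
\eqref{S1}. Thus $T_\alpha(1)-S(1)$ is compact, and by \eqref{S2} the essential
spectral radius of $T_\alpha(1)$ in $X$ is at most $\e^{(1-m)/2}$.

Consider a circle centered at $0$, of larger radius, which avoids the spectra of
$T_\alpha(1)$ in $X$ and in $Y$. On this circle the two resolvents agree on $Y$.
So do the Riesz projections associated with the exterior of the circle. They have
finite rank and $Y$ is dense in $X$, hence they have the same range.
Consequently, outside the disk of radius $\e^{(1-m)/2}$, the spectrum and the
spectral subspaces in $X$ are the same as in $Y$. Together with {\bf (1)}, this
proves (c).

If $m>2\mu+1$ and $\alpha\in I$, the circle of radius $\e^{-\mu}$ lies in the
resolvent set in $X$. So do nearby circles, for nearby complex $\alpha$. Cauchy
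integrals over these circles give the holomorphy of $P_\alpha$, the constancy of
$N$, and \eqref{dich}. Finally, let $\iota_\alpha$ be given by a smooth orthonormal
frame of $E_\alpha$ in $Y$. Then $\ell_\alpha$ is smooth, and
$\ell_\alpha p\cdot p\le-\frac12|p|^2$ by {\bf (1)}. The identity
$\iota_\alpha=T_\alpha(1)\iota_\alpha\e^{-\ell_\alpha}$ and parabolic smoothing show
that $\iota_\alpha$ is smooth with values in every $H^k(m)$, hence in $\cS$. \QED

\section{Backward uniqueness}\label{backward}

We prove Lemma~\ref{bu} by the Dirichlet quotient method of Bardos and Tartar
\cite{BT}. Let $\omega,\omega'$ be solutions of \eqref{V} on $[0,T]$. Their
difference solves
\[
 \partial_tf=\Delta f-v^\omega\cdot\nabla f-v^f\cdot\nabla\omega' .
\]
For $\omega'=\omega$ this is the linearized equation. The function $h=b^mf$
satisfies $\partial_th=\Delta h+B(t)h$, where
\[
 Bh=a\cdot\nabla h+ch-b^mv^f\cdot\nabla\omega',\qquad
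 |a|+|\nabla\cdot a|+|c|\le C(1+|v^\omega|_\infty).
\]
Here we used $\nabla\cdot v^\omega=0$. By \eqref{BS} and Sobolev's inequality,
\[
 |b^mv^f\cdot\nabla\omega'|_2\le C\|h\|_{H^1}\|\nabla\omega'\|_m,\qquad
 \|b^mv^f\cdot\nabla\omega'\|_{H^{-1}}\le C|b^mv^f\omega'|_2\le C|h|_2\,|b^m\omega'|_3 .
\]
Thus $1+B(t)$ and its adjoint both map $H^1$ to $L^2$, with norm at most
\[
 \beta(t)=C\bigl(1+\|\omega(t)\|_{H^1(m)}+\|\omega'(t)\|_{H^1(m)}\bigr),
\]
and $\beta\in L^2(0,T)$ by Theorem~\ref{wp}.

The equation for $h$ and its time-reversed adjoint are therefore well-posed in
$L^2$. Their solutions belong to $L^2(\eta,T;H^2)\cap H^1(\eta,T;L^2)$ for all
$\eta>0$, and satisfy
\[
 \partial_th+Ah=r,\qquad A=1-\Delta,\qquad|r|_2\le\beta\|h\|_{H^1},
\]
with $\beta$ reversed in time for the adjoint. As long as $h\ne0$, the quotient
$q=\|h\|_{H^1}^2/|h|_2^2$ obeys
\[
 \tfrac12q'=\frac{\langle r,(A-q)h\rangle-|(A-q)h|_2^2}{|h|_2^2}\le\tfrac14\beta^2q,
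 \qquad(\log|h|_2)'\ge-q-\beta\sqrt q .
\]
If $h(0)\ne0$, then $h(\eta)\neq0$ for small $\eta$. The first inequality keeps
$q$ bounded after time $\eta$, and the second then shows that $h(T)\ne0$.

Applied to the equation itself, this proves that $\Psi_T$ and
$D\Psi_T(\omega_0)$ are injective. Applied to the adjoint, it proves that
$D\Psi_T(\omega_0)$ has dense range in $X$. Finally, $D\Psi_T(\omega_0)$ conserves
the integral. So if $D\Psi_T(\omega_0)f_n\to g\in X_0$, then $\alpha(f_n)\to0$, and
we may replace $f_n$ by $f_n-\alpha(f_n)G\in X_0$. \QED

\end{document}
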